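\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\ark}{arank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Gowers norms relative to polynomial level sets]{Inverse theorems for the Gowers norms relative to polynomial level sets}
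\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inverse theorem for the Gowers $U^{k+1}$-norm on the common zero set of $d$ polynomials on $\F_p^n$, with a correlation bound independent of $d$. The polynomials may have different degrees, and their rank need only exceed a constant multiple of $d$, which is best possible up to the constant. The bound is polynomial for the $U^3$ and $U^4$-norms in every characteristic, and quasipolynomial for every $k$ when $p>k$. This extends a theorem of Prendiville on the $U^3$-norm and quadratic level sets in odd characteristic. The proof is a transference principle which uses the global inverse theorem as a black box.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Level sets of polynomials are the structured sets of higher-order Fourier analysis on $\F_p^n$. A density increment run on such sets acquires new equations at every step, so it calls for an inverse theorem whose strength does not depend on the number $d$ of equations. Extending a function by zero and applying the global inverse theorem costs at least a power of $p^d$. Prendiville \cite{Pre} removed this loss for the $U^3$-norm and quadratic equations. We remove it for norms and equations of higher degree.

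\begin{definition}[Relative norms and polynomial phases]
Let $H$ be a finite vector space over $\F_p$. Write $\Delta_hf(x):=f(x+h)\overline{f(x)}$ and $\Delta_{h_1,\dots,h_k}:=\Delta_{h_1}\cdots\Delta_{h_k}$. A \emph{$k$-cube} in a non-empty set $X\subset H$ is a tuple $(x;h_1,\dots,h_k)$ with $x+\omega\cdot h\in X$ for all $\omega\in\{0,1\}^k$. For $f:X\to\C$ set
\[
\|f\|_{U^k(X)}^{2^k}:=\E_{(x;h)\text{ a $k$-cube in }X}\ \Delta_{h_1,\dots,h_k}f(x),
\]
so that $\|f\|_{U^k(X)}=\|f1_X\|_{U^k(H)}/\|1_X\|_{U^k(H)}$. A \emph{phase of degree at most $k$} is a function $\chi$ on $H$ of modulus one with $\Delta_{h_1,\dots,h_{k+1}}\chi\equiv1$. When $p>k$ these are the functions $c\,e^{2\pi iq/p}$, with $|c|=1$ and $q:H\to\F_p$ a polynomial of degree at most $k$.
\end{definition}

\begin{definition}[Rank]
Following Gowers and Wolf \cite{GW}, a multilinear form $t$ has \emph{bias} $\bias(t):=\E_h e^{2\pi it(h)/p}\in[0,1]$ and \emph{analytic rank} $\ark(t):=-\log_p\bias(t)$. Write $\partial_hq(x):=q(x+h)-q(x)$. If $q$ is a polynomial of degree $j$, then $\D^jq(h_1,\dots,h_j):=\partial_{h_1}\cdots\partial_{h_j}q$ is a symmetric multilinear form. A tuple $P=(P_1,\dots,P_d)$ of non-constant polynomials $H\to\F_p$ has \emph{rank} at least $R$ if, for each $j$, every non-trivial linear combination of the forms $\D^jP_i$ with $\deg P_i=j$ has analytic rank at least $R$.
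\end{definition}

For quadratics in odd characteristic this is the notion of rank used in \cite{Pre}. For linear polynomials it asks only that their linear parts be independent.

\begin{theorem}[Inverse theorem on polynomial level sets]\label{thm:main}
For all $k,K\geq1$ there is a constant $C=C(k,K)$ with the following property. Let $p$ be a prime, and suppose that $k\leq3$ or $p>k$. Let $P$ be a $d$-tuple of polynomials on $H$, of degrees at most $K$ and of rank at least $Cd$, and put $X:=P^{-1}(0)$. If $f:X\to\C$ is $1$-bounded and $\|f\|_{U^{k+1}(X)}\geq\delta$, where $0<\delta\leq1/2$, then some phase $\chi$ on $H$ of degree at most $k$ satisfies
\[
\bigl|\E_{x\in X}f(x)\overline{\chi(x)}\bigr|\geq
\begin{cases}
\delta^{O_{p,K}(1)}&\text{if }k\leq3,\\
\exp\bigl(-(\log(2/\delta))^{O_{p,k,K}(1)}\bigr)&\text{if }p>k.
\end{cases}
\]
\end{theorem}

The main theorem of \cite{Pre} is the case in which $k=2$, the $P_i$ are quadratic and $p$ is odd. It is stated there with a rank threshold of $O_p(d+\log(2/\delta))$. We know of no earlier theorem of this kind for $k\geq3$.

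The bounds above have the same shape as the best we know for $X=H$, from which we deduce them.

\begin{definition}[Admissible function]
Fix $p$. A non-decreasing function $\psi:[1,\infty)\to[1,\infty)$ with $\psi(r)\geq2r$ is \emph{$k$-admissible} if the following holds for $1\leq j\leq k$. Whenever $F$ is a $1$-bounded function on a finite vector space $G$ over $\F_p$ and $\|F\|_{U^{j+1}(G)}\geq p^{-r}$, some phase $\chi$ of degree at most $j$ has $|\E F\overline\chi|\geq p^{-\psi(r)}$.
\end{definition}

\begin{theorem}[Transference to polynomial level sets]\label{thm:transfer}
For all $k,K\geq1$ there is an integer $C=C(k,K)$ with the following property. Let $\psi$ be $k$-admissible. Let $P$ be a $d$-tuple of polynomials on $H$, of degrees at most $K$ and of rank at least $Cd$, and put $X:=P^{-1}(0)$. Assume that
\begin{equation}\label{eq:char}
p>k,\quad\text{or}\quad k\leq3,\quad\text{or}\quad\text{no $P_i$ has degree in }\{2,\dots,k-1\}.
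\end{equation}
If $f:X\to\C$ is $1$-bounded and $\|f\|_{U^{k+1}(X)}\geq p^{-r}$ with $r\geq1$, then some phase $\chi$ of degree at most $k$ has $|\E_Xf\overline\chi|\geq p^{-\psi^{\circ C}(r)}$, where $\psi^{\circ C}$ is the $C$-fold iterate of $\psi$.
\end{theorem}

By the polynomial $U^3$-inverse theorem of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2} and the polynomial $U^4$-inverse theorem of Green and Peluse \cite[Theorem 1.1]{GP}, a function $\psi(r)=O_p(r)$ is $3$-admissible for every $p$. By Mili\'cevi\'c \cite[Theorem 1]{Mil}, a function $\psi(r)=(2r)^{O_{p,k}(1)}$ is $k$-admissible when $p>k$. Both shapes are preserved by iteration, so Theorem \ref{thm:main} follows. In the same way, a polynomial global bound for larger $k<p$ would give a polynomial relative bound. Some admissible function exists for all $p$ and $k$, by Tao and Ziegler \cite{TZ}.

We have not been able to dispense with \eqref{eq:char}. It is needed only for the integration of a multilinear form in Lemma \ref{lem:integration}. The rank hypothesis, on the other hand, has the correct order of magnitude.

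\begin{proposition}[Linear rank is necessary]
Let $p$ be odd and $k,d\geq1$. There is a $d$-tuple of quadratics of rank $d$, with zero set $X$, and a function $f:X\to\{\pm1\}$ with $\|f\|_{U^{k+1}(X)}=1$, such that $|\E_Xf\overline\chi|\ll_{p,k}d^{k/2}p^{-d/2}$ for every phase $\chi$ of degree at most $k$.
\end{proposition}

\begin{proof}
On $H=\F_{p^d}^2$ take the $d$ coordinates of $x^2-y$. The forms $\mathrm{Tr}(2\lambda xx')$ with $\lambda\neq0$ have rank $d$. Every $2$-cube in the parabola $X$ has a zero side, so every $f:X\to\{\pm1\}$ has norm one. A phase is determined up to one of lower degree by its top derivative, so up to constant factors there are $p^{O_k(d^k)}$ phases to consider. By Hoeffding's inequality a random $f$ works.
\end{proof}

On the way to Theorem \ref{thm:transfer} we prove a Nullstellensatz for bias (Theorem \ref{thm:null}). It says that a multilinear form with bias $p^{-r}$ on a multilinear variety of rank at least $C(d+r)$ has analytic rank $O(r)$ modulo the defining equations. Lampert and Ziegler \cite{LZ} proved such a statement, for partition rank and for more general towers of equations, with polynomial dependence in both places. We need the dependence to be linear.

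Inverse theorems have previously been transferred to functions with a pseudorandom majorant, for instance by Tao and Ter\"av\"ainen \cite{TT} and by Ter\"av\"ainen and Wang \cite{TW}. Those results require the majorant to be Gowers uniform, which fails as soon as one $P_i$ has degree at most $k$. Indeed $f$ then determines $\chi$ only modulo the ideal of $X$, and the difficulty is to choose representatives coherently. Exact extension problems of this type were studied by Kazhdan and Ziegler \cite{KZ2} and by Gowers and Mili\'cevi\'c \cite{GM}. Our device of passing to generic derived varieties and then gluing has precedents in \cite{LZ} and \cite{Mil}.

\subsection{Paper organisation}
In \S\ref{sec:rank} we collect the consequences of high rank that we need. In \S\ref{sec:proj} we construct our main tool, a family of commuting projections which split off the ideal of a variety and preserve low analytic rank. The Nullstellensatz is proved in \S\ref{sec:null}. In \S\ref{sec:linear} we show that a map which respects many additive quadruples modulo a varying ideal is close to an affine map. In \S\S\ref{sec:form}--\ref{sec:sym} we prove Theorem \ref{thm:transfer}, following the outline of Gowers \cite{Gow}, Green and Tao \cite{GT} and Prendiville \cite{Pre}.

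\subsection{Notation}
All vector spaces are finite and over $\F_p$. We write $e_p(x):=e^{2\pi ix/p}$ and $[m]:=\{1,\dots,m\}$. If $\chi$ is a phase of degree at most $k$, then $\Delta_{h_1,\dots,h_k}\chi=e_p(\D^k\chi(h_1,\dots,h_k))$ for a multilinear form $\D^k\chi$. We write $T(v)$ for the form obtained from $T$ by setting its first variable equal to $v$. Note that a non-zero linear form has infinite analytic rank.

The \emph{box inequality} is the following consequence of Cauchy--Schwarz. If $F,b_1,\dots,b_m$ are functions on $G_1\times\dots\times G_m$, and $b_s$ is $1$-bounded and independent of the $s$th variable, then
\[
|\E\, Fb_1\cdots b_m|^{2^m}\leq\E_{a_1\in G_1,\dots,a_m\in G_m}\E\,\Delta_{a_1,\dots,a_m}F .
\]

Our statements involve a parameter $r\geq1$, a number $d$ of equations and a lower bound $R$ for their rank. We use the following terms.
\begin{itemize}
\item A multilinear form is \emph{small} if its analytic rank is $O(r)$.
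\item A number is \emph{large} if its modulus is at least $p^{-O(r)}$, and \emph{many} means a large proportion.
\item A quantity is \emph{negligible} if its modulus is at most $p^{O(d+r)-\Omega(R)}$. We write $\eps$ for any such quantity. Two distributions are \emph{close} if their total variation distance is negligible.
\item \emph{High rank} means $R\geq C(d+r)$ for a sufficiently big constant $C$.
\end{itemize}
Implied constants in hypotheses are arbitrary. Those in conclusions may depend on them, on the degrees, on the numbers of variables and blocks (Definition \ref{def:system}), and on the lengths of tuples of vectors. They never depend on $p$, $d$, $r$ or the dimensions. The constant $C$ is chosen last, so that a negligible error never affects whether a quantity is large.

\section{High-rank systems and level sets}\label{sec:rank}

In this section we record the equidistribution estimates used in the rest of the paper. The first part of the following lemma is an argument of Lovett \cite{Lov}.

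\begin{lemma}[Properties of analytic rank]\label{lem:ark}
Let $t$ be a multilinear form on $G_1\times\dots\times G_m$.
\begin{enumerate}[(i)]
\item If $F_1,F_2$ have non-negative Fourier coefficients in each variable, the others being fixed arbitrarily, then $\E F_1F_2\geq\E F_1\,\E F_2$. In particular, analytic rank is subadditive.
\item If $\theta_1,\dots,\theta_m$ are multilinear maps into $G_1,\dots,G_m$ in disjoint non-empty sets of variables, then $\ark t(\theta_1,\dots,\theta_m)\leq\ark t$.
\item If $m\geq2$, restricting one variable to a subspace of codimension $c$ lowers $\ark t$ by at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $\E_{x,y}F_1(x)F_2(y)$, identify $y_s$ with $x_s$ for one $s$ at a time. With the other variables fixed, this replaces $\hat F_1(0)\hat F_2(0)$ by $\sum_\xi\hat F_1(\xi)\hat F_2(-\xi)$. Subadditivity is the case $F_i=e_p(t_i)$.

(ii) Conditioned on all but one of its variables, $\theta_s$ is uniform on a subspace. The mean of a character on a subspace is at least its mean on the whole space. So replacing the $\theta_s$ in turn by independent uniform vectors does not increase the bias.

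(iii) For a linear form $\ell$ in the variable concerned, averaging first over another variable gives $|\E e_p(t+\ell)|\leq\bias(t)$. Sum over the $p^c$ forms $\ell$ which annihilate the subspace.
\end{proof}

\begin{definition}[Systems]\label{def:system}
A \emph{block} on $G_1\times\dots\times G_m$ is a non-empty tuple $\beta=(\beta_1,\dots,\beta_e)$ of multilinear forms in the variables $(h_s)_{s\in I}$, where the \emph{support} $I\subset[m]$ is non-empty. A \emph{system} $\B$ is a family of $O(1)$ blocks, containing $d$ forms in all. It has \emph{rank} at least $R$ if every non-trivial linear combination of its forms with a common support has analytic rank at least $R$.

Let $M$ be the space of multilinear forms in all $m$ variables. Write $(\beta)\leq M$ for the space of sums $\sum_\alpha\beta_\alpha s_\alpha$, with $s_\alpha$ multilinear in the variables outside $I$ (a scalar if there are none). The \emph{ideal} $(\B)$ is the sum of the spaces $(\beta)$ over $\beta\in\B$. A form is \emph{small modulo $\B$} if it differs from a small form by an element of $(\B)$.
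\end{definition}

\begin{lemma}[Weyl bound]\label{lem:weyl}
Let $\B$ have high rank. Take $O(1)$ independent uniform vectors in each $G_s$, and evaluate each form of $\B$ on every tuple of these vectors indexed by its support. If $L$ is a non-trivial linear combination of these values, then $\E e_p(L)$ is negligible. In particular the zero set of $\B$ has density $(1+\eps)p^{-d}$.
\end{lemma}

\begin{proof}
Choose a tuple occurring in $L$ which is maximal under inclusion, and fix all other vectors. Then $L$ is a form of analytic rank at least $R$ in this tuple, plus terms which each omit one of its entries. Apply the box inequality. The last claim follows by orthogonality.
\end{proof}

\begin{definition}[Slices]\label{def:slices}
Let $\B$ be a system of rank at least $R$ on $G_0\times\dots\times G_m$, with $m\geq1$ and no block of support $\{0\}$. A block is \emph{moving} if its support contains $0$, and \emph{fixed} otherwise. For $\bv=(v_1,\dots,v_l)\in G_0^l$, let $\B(\bv)$ be the system on $G_1\times\dots\times G_m$ formed by the fixed blocks and the blocks $\beta(v_i)$ with $\beta$ moving. Let $\B[\bv]$ be the system on $G_0\times\dots\times G_m$ formed by $\B(\bv)$ and the moving blocks. Call $\bv$ \emph{generic} if $\B(\bv)$, and hence $\B[\bv]$, has rank at least $R/2$.
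\end{definition}

We have $\B[\bu](\bv)=\B(\bu,\bv)$, and if $T\in(\B)$ then $T(v)\in(\B(v))$. The ideal of $\B(\bv)$ and the genericity of $\bv$ are unaffected by invertible linear changes of $v_1,\dots,v_l$.

\begin{lemma}[Most slices are generic]\label{lem:generic}
If $\B$ has high rank, then all but a negligible proportion of $\bv\in G_0^l$ are generic. If $P$ has high rank and all its degrees are at least two, then for all but a negligible proportion of $\bv\in H^l$ we have $\deg\partial_{v_j}P_i=\deg P_i-1$, and the tuple $(P,\partial_{v_1}P,\dots,\partial_{v_l}P)$ has rank at least $R/2$.
\end{lemma}

\begin{proof}
For multilinear forms $\gamma(v,h)$ and $\tau(h)$, averaging first over $v$ gives
\[
\E_v\bias(\gamma(v)+\tau)=\E_h1_{\gamma(\cdot,h)=0}\,e_p(\tau(h))\leq\bias(\gamma).
\]
So a linear combination which involves some $v_j$ has expected bias at most $p^{-R}$. Use Markov's inequality and a union bound over the $p^{O(d)}$ combinations. The same argument applies to $P$, since $\D^{j-1}\partial_vP_i=\D^jP_i(v)$ when $\deg P_i=j$.
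\end{proof}

For the rest of this section $P$ has high rank and $X=P^{-1}(0)$. Given non-negative integers $\bn=(n_1,\dots,n_k)$, let $\Gamma(\bn)$ be the set of \emph{grids} $(x;(h_{s,i})_{s\leq k,\,1\leq i\leq n_s})$ such that
\[
x+h_{1,i_1}+\dots+h_{k,i_k}\in X\qquad(0\leq i_s\leq n_s),
\]
where $h_{s,0}:=0$. A \emph{transversal} is a set $J$ of sides $h_{s,i}$, with $i\geq 1$ and distinct values of $s$. Let $V(\bn)$ be the set of families of sides for which $\D^{|J|}P_i(J)=0$ whenever $J$ is a transversal of size $\deg P_i$. Thus $\Gamma_k:=\Gamma(1,\dots,1)$ is the set of $k$-cubes in $X$. The equations of $V(1,\dots,1)$ form a high-rank system on $H^k$, which we denote by $\B_k$.

\begin{lemma}[Equidistribution of grids]\label{lem:grids}
Under each of the projections $\Gamma(\bn+\mathbf e_s)\to\Gamma(\bn)$ and $\Gamma(\bn)\to V(\bn)$, the image of the uniform distribution is close to uniform.
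\end{lemma}

\begin{proof}
The set $\Gamma(\bn)$ is defined by the equations $\partial_JP_i(x)=0$, for transversals with $0\leq|J|\leq\deg P_i$. Let $N(\bn)$ be their number, and let $N'(\bn)$ be the number with $|J|=\deg P_i$.

Consider a non-trivial linear combination of these equations. Let $j$ be the greatest degree of a $P_i$ occurring in it, and let $J$ be maximal among the transversals occurring with degree $j$. Difference once in each side belonging to $J$, and $j-|J|$ times in $x$. What remains is a non-trivial combination of the $\D^jP_i$, evaluated at the increments. By Cauchy--Schwarz, the original combination has negligible exponential sum. Hence $\Gamma(\bn)$ and $V(\bn)$ have densities $(1+\eps)p^{-N(\bn)}$ and $(1+\eps)p^{-N'(\bn)}$.

The pairs lying in a common fibre of the first projection form $\Gamma(\bn+2\mathbf e_s)$, and $N$ is affine in $n_s$. For the second projection they form $\Gamma(\bn,1)$, and $N(\bn,1)=2N(\bn)-N'(\bn)$. In both cases the mean square of the fibre size is therefore $1+\eps$ times the square of its mean, which gives the result.
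\end{proof}

For a $k$-linear form $T$ define
\[
\Lambda_X(f,T):=\E_{(x;h)\in\Gamma_k}\Delta_{h_1,\dots,h_k}f(x)\,e_p(-T(h)).
\]
This is non-negative, because $x$ and $x+h_k$ are independent and identically distributed given the other sides.

\begin{lemma}[Relative box inequality]\label{lem:box}
Let $f$ be $1$-bounded.
\begin{enumerate}[(i)]
\item If $b_s(x,h)$ is $1$-bounded and independent of $h_s$ for each $s$, then
\[
\Bigl|\E_{\Gamma_k}f(x+h_1+\dots+h_k)\,e_p(-T(h))\prod_sb_s(x,h)\Bigr|^{2^k}\leq\Lambda_X(f,T)+\eps.
\]
In particular $|\E_Xf|^{2^k}\leq\|f\|_{U^k(X)}^{2^k}+\eps$.
\item If $\Lambda_X(f,T)$ is large and $T-T'$ is small modulo $\B_k$, then $\Lambda_X(f,T')$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s=1,\dots,k$ in turn, condition on everything except $h_s$ and apply Cauchy--Schwarz to double $h_s$. This removes all copies of $b_s$. By Lemma \ref{lem:grids} it replaces an average over $\Gamma(\bn)$ by one over $\Gamma(\bn+\mathbf e_s)$, with negligible error. The final integrand on $\Gamma(2,\dots,2)$ is that of $\Lambda_X(f,T)$, evaluated at the cube with base $x+\sum_sh_{s,1}$ and sides $h_{s,2}-h_{s,1}$. By Lemma \ref{lem:grids} and the symmetry of grids, this cube is close to uniform. For the second claim take $T=0$ and $b_s=1$, and note that each vertex of a random cube is close to uniform on $X$.

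(ii) On the sides of cubes in $X$ we have $T=T'+E$ with $E$ small. We use the identity, familiar from \cite{BV},
\begin{equation}\label{eq:BV}
e_p(-E(h))=\bias(E)^{-1}\,\E_y\,e_p\bigl(E(h+y)-E(h)\bigr).
\end{equation}
For each $y$, the difference $E(h+y)-E(h)$ is a sum of terms which each omit some $h_s$. Fix a suitable $y$ and apply (i).
\end{proof}

\section{Commuting projections which preserve low rank}\label{sec:proj}

The aim of this section is to show that, up to small forms, the blocks of a high-rank system behave like independent indeterminates. We choose random coordinates in which the system has very simple leading terms, and then take normal forms as one would with a Gr\"obner basis. The number of reduction steps does not depend on $d$.

\begin{proposition}[Commuting projections]\label{prop:proj}
Let $\B$ be a high-rank system on $G_1\times\dots\times G_m$. There is a random family of commuting linear projections $\pi_\beta:M\to M$, indexed by $\beta\in\B$, with the following properties. Write $\pi_\cS:=\prod_{\beta\in\cS}\pi_\beta$ for $\cS\subset\B$.
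\begin{enumerate}[(i)]
\item $\ker\pi_\beta=(\beta)$, and so $\ker\pi_\cS=(\cS)$.
\item $(1-\pi_\beta)(1-\pi_{\beta'})=0$ if $\beta\neq\beta'$ have intersecting supports.
\item Given $O(1)$ small forms $t_i$, with large probability all the forms $\pi_\cS t_i$ are small.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Reference vectors.} For each block $\beta$, with support $I_\beta$, fix an index $s_\beta\in I_\beta$. Choose independent uniform vectors $u_{\beta,s}\in G_s$ for $s\in I_\beta\setminus\{s_\beta\}$, and write $\bu_\beta$ for this tuple. Let $U_s$ be the list of all reference vectors chosen in $G_s$, and put $U_J:=\prod_{s\in J}U_s$. Let $\mathcal L_s$ be the list of linear forms $\beta_\alpha(\bu,\cdot)$ on $G_s$, over all $\beta$ with $s\in I_\beta$, all $\alpha$ and all $\bu\in U_{I_\beta\setminus\{s\}}$.

Let $Z$ be the event that every $\beta$ vanishes on $U_{I_\beta}$. Group the vectors chosen in $G_s$ into a single variable. In each grouped variable $1_Z$ is zero or the indicator of a subspace, and the same holds for each of the $O(d)$ scalar equations defining $Z$. Each equation holds with probability at least $1/p$, so $Z$ has probability at least $p^{-O(d)}$ by Lemma \ref{lem:ark}(i).

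By Lemma \ref{lem:weyl}, applied with one further vector in $G_s$, a given non-trivial combination of $\mathcal L_s$ vanishes identically with negligible probability. So, conditionally on $Z$, all the lists $\mathcal L_s$ are linearly independent outside an event of negligible probability. We condition on both $Z$ and this independence. Each $U_s$ is then independent too, since a relation involving $u_{\beta,s}$ would give a relation in $\mathcal L_{s_\beta}$.

For $t\in M$ define
\[
N(t):=\max\{\ark t(\bu,\cdot):J\subsetneq[m],\ \bu\in U_J\}.
\]
This is subadditive and at least $\ark t$. We claim that with large probability $N(t_i)=O(r)$ for all $i$. Introducing separate dummy variables for each factor, we may write
\[
\prod_{i,J,\bu}\bias\bigl(t_i(\bu,\cdot)\bigr)=\E_{\text{dummy variables}}\,e_p(\tau).
\]
Group the reference and dummy vectors in each $G_s$ into one variable. Then $\tau$ is an $m$-linear form, and it is a sum of $O(1)$ linear substitutions of the $t_i$, so it is small. Lemma \ref{lem:ark}(i) gives $\E 1_Ze_p(\tau)\geq\E1_Z\cdot\bias(\tau)$. The displayed product therefore has large expectation conditionally on $Z$, and the further conditioning changes this negligibly. The claim follows.

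\emph{Leading monomials.} The forms in $\mathcal L_s$ annihilate $U_s$. So $G_s$ has a basis containing $U_s$ whose dual basis contains $\mathcal L_s$. Call the dual basis vectors \emph{coordinates}. Give weight $2$ to the coordinates $u^*$ dual to reference vectors, weight $1$ to the coordinates $w_{\beta,\alpha}^*:=\beta_\alpha(\bu_\beta,\cdot)$, and weight $0$ to the rest. A \emph{monomial} is a product of coordinates in distinct variables, and its weight is the sum of theirs. Put
\[
\mu_{\beta,\alpha}:=w_{\beta,\alpha}^*\prod_{s\in I_\beta\setminus\{s_\beta\}}u_{\beta,s}^*,
\]
a monomial of weight $2|I_\beta|-1$.

Then $\beta_\alpha-\mu_{\beta,\alpha}$ is a combination of monomials of lower weight. Indeed, on $Z$ no monomial of $\beta_\alpha$ has $|I_\beta|$ factors of weight two. Those with exactly $|I_\beta|-1$ such factors are the products $\bu^*\cdot\beta_\alpha(\bu,\cdot)$, and apart from $\mu_{\beta,\alpha}$ they have weight $2|I_\beta|-2$. The others have weight at most $2|I_\beta|-2$.

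\emph{The projections.} The monomials in all $m$ variables form a basis of $M$. Say that such a monomial \emph{involves} $\beta$ if it is divisible by some $\mu_{\beta,\alpha}$, in which case $\alpha$ is unique. Different blocks use different coordinates, so the blocks involved in a monomial have disjoint supports. Let $\rho_\beta$ be the coordinate projection onto the span of the monomials involving $\beta$. Let $\Phi:M\to M$ be the linear map which replaces every factor $\mu_{\beta,\alpha}$ of a monomial by $\beta_\alpha$. Since $1-\Phi$ lowers weight,
\[
\Phi^{-1}=\sum_{j=0}^{2m}(1-\Phi)^j.
\]
Set $\pi_\beta:=\Phi(1-\rho_\beta)\Phi^{-1}$. These are commuting projections satisfying (ii). The kernel $\Phi(\rho_\beta M)$ of $\pi_\beta$ is contained in $(\beta)$. If $\beta$ consists of $e$ forms, this kernel has dimension $e\prod_{s\notin I_\beta}\dim G_s$, which is at least the dimension of $(\beta)$. This proves (i).

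\emph{Preservation of rank.} Let $w_{\beta,\alpha}$ be the basis vector dual to $w_{\beta,\alpha}^*$, and define
\[
\Theta_\beta t(h):=t\Bigl(\bu_\beta,\ \sum_\alpha\beta_\alpha(h)w_{\beta,\alpha},\ (h_s)_{s\notin I_\beta}\Bigr),
\]
the middle entry being in position $s_\beta$. This operator kills a monomial which does not involve $\beta$, and otherwise replaces $\mu_{\beta,\alpha}$ by $\beta_\alpha$. Hence
\[
\Phi=\sum_\cS\ \prod_{\beta\in\cS}\Theta_\beta\prod_{\beta\notin\cS}(1-\rho_\beta),
\]
summed over the families $\cS$ with pairwise disjoint supports. Each $\pi_\cS$ is thus a signed sum of $O(1)$ words in the $\rho_\beta$ and $\Theta_\beta$. To prove (iii) it suffices to show that these operators do not increase $N$.

The operator $\rho_\beta$ is a linear substitution in each variable, sending each reference vector to itself or to zero. So $N(\rho_\beta t)\leq N(t)$ by Lemma \ref{lem:ark}(ii). Now put reference vectors into the variables of $\Theta_\beta t$ indexed by $J$. If $I_\beta\subset J$, the result is zero on $Z$. Otherwise it is obtained from $t$ by putting reference vectors in the positions $(I_\beta\cup J)\setminus\{s_\beta\}$, and a multilinear function of $(h_s)_{s\in I_\beta\setminus J}$ in position $s_\beta$. Its analytic rank is at most $N(t)$, again by Lemma \ref{lem:ark}(ii).
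\end{proof}

In the next two corollaries $\cS_0,\cS_1,\dots,\cS_l$ are subfamilies of one high-rank system. We put $\sigma_i:=\pi_{\cS_i}\prod_{1\leq j<i}(1-\pi_{\cS_j})$, so that
\begin{equation}\label{eq:sigma}
\sigma_1+\dots+\sigma_l=1-\prod_{i=1}^l(1-\pi_{\cS_i}).
\end{equation}

\begin{corollary}[Intersecting ideals]\label{cor:intersect}
Suppose that no family of blocks with pairwise disjoint supports meets all of $\cS_1,\dots,\cS_l$. If $t$ is small modulo $\cS_0\cup\cS_i$ for each $i\in[l]$, then $t$ is small modulo $\cS_0$.
\end{corollary}

\begin{proof}
On a non-zero joint eigenspace of the projections, the blocks with $\pi_\beta=0$ have disjoint supports, so some $\pi_{\cS_i}$ is the identity there. Hence \eqref{eq:sigma} equals $1$. Choose small $E_i$ with $t-E_i\in(\cS_0\cup\cS_i)$. Then $\pi_{\cS_0}t=\sum_i\pi_{\cS_0}\sigma_iE_i$, which is small for some choice of the projections, and $t-\pi_{\cS_0}t\in(\cS_0)$.
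\end{proof}

The hypothesis holds in particular if $\cS_1,\dots,\cS_l$ are disjoint and $l$ exceeds the number of variables.

\begin{corollary}[Chinese remainder theorem]\label{cor:crt}
If $t_i-t_j$ is small modulo $\cS_i\cup\cS_j$ for all $i,j\in[l]$, then there is a form $t$ such that $t-t_i$ is small modulo $\cS_i$ for each $i$.
\end{corollary}

\begin{proof}
Take $t:=\sum_j\sigma_jt_j$. By \eqref{eq:sigma} we have $\pi_{\cS_i}(t-t_i)=\sum_j\pi_{\cS_i}\sigma_j(t_j-t_i)$. Since $\pi_{\cS_i}\sigma_j$ kills $(\cS_i\cup\cS_j)$, these forms are all small for some choice of the projections.
\end{proof}

\section{A Nullstellensatz for bias}\label{sec:null}

In this section we show that a form which is biased on a high-rank variety is small modulo its equations. In the first two lemmas $\B$ is a high-rank system as in Definition \ref{def:slices}.

\begin{lemma}[Forgetting generic vectors]\label{lem:forget}
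If a form $T$ is small modulo $\B[\bz]$ for many $\bz$, then it is small modulo $\B$. If $\bv$ is generic and a form $t$ is small modulo $\B(\bv,\bz)$ for many $\bz$, then it is small modulo $\B(\bv)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:generic}, applied to $\B$ or to $\B[\bv]$, we can choose $m+2$ such tuples $\bz^i$ whose concatenation is generic. Apply Corollary \ref{cor:intersect}, with $\cS_i$ consisting of the slices of the moving blocks at $\bz^i$.
\end{proof}

We often use this as follows. Suppose that, on a set of many pairs $(\bv,\bz)$, a form depending only on $\bv$ is small modulo $\B(\bv,\bz)$. Discard those $\bv$ which are not generic or which occur with too few $\bz$. On what remains, which is at least half of the set, the form is small modulo $\B(\bv)$. We call this \emph{forgetting $\bz$}. It may be repeated $O(1)$ times, with invertible linear changes of variables in between.

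\begin{lemma}[From slices to the whole form]\label{lem:slices}
If $T$ is a multilinear form on $G_0\times\dots\times G_m$, and $T(v)$ is small modulo $\B(v)$ for many $v$, then $T$ is small modulo $\B$.
\end{lemma}

\begin{proof}
Let $S$ be the set of these $v$. We induct on the number of moving blocks. If there are none, apply Proposition \ref{prop:proj} to $\B$ on $G_1\times\dots\times G_m$. By averaging, there is a choice of projections for which $\pi_\B T(v)$ is small for many $v$. The form $T'$ defined by $T'(v):=\pi_\B T(v)$ has bias $\E_v\bias T'(v)$, so it is small, and $T-T'\in(\B)$.

Now let $\beta$ be a moving block and $\B':=\B\setminus\{\beta\}$. Many generic pairs $(u,v)$ have $v,v+u\in S$, and for these $T(u)$ is small modulo $\B(u,v)$. Forgetting $v$, we find many generic $u$ such that $T(u)$ is small modulo $\B(u)$ and $u$ belongs to such a pair for many $v$.

Fix one such $u$. Subtracting an element of $(\beta)$ from $T$, we obtain $T'$ with $T'(u)$ small modulo $\B'(u)$. For each of the many $v$, the form $T'(v)=T'(v+u)-T'(u)$ is then small modulo both
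\[
\B'(v,v+u)\cup\{\beta(v)\}\qquad\text{and}\qquad\B'(v,v+u)\cup\{\beta(v+u)\}.
\]
The blocks $\beta(v)$ and $\beta(v+u)$ have the same support. By Corollary \ref{cor:intersect}, $T'(v)$ is small modulo $\B'(u,v)$. The induction hypothesis for $\B'[u]$ shows that $T'$ is small modulo $\B'[u]$, so $T$ is small modulo $\B[u]$. This holds for many $u$, and Lemma \ref{lem:forget} completes the proof.
\end{proof}

\begin{theorem}[Nullstellensatz for bias]\label{thm:null}
Let $V$ be the zero set of a high-rank system $\B$, and let $T$ be a multilinear form in all the variables. If $\E_{h\in V}e_p(T(h))$ is large, then $T$ is small modulo $\B$.
\end{theorem}

\begin{proof}
We induct on the number of variables. With one variable, $T$ vanishes on the subspace $V$, so $T\in(\B)$. Otherwise index the variables by $0,\dots,m$.

We first restrict $G_0$ to the common kernel $G_0'$ of the blocks with support $\{0\}$, and delete those blocks. The rank remains high by Lemma \ref{lem:ark}(iii). It suffices to treat the restricted problem. Indeed, a small form extends to a small form through a projection $G_0\to G_0'$, an element of the restricted ideal extends to an element of $(\B)$, and a form which vanishes for $h_0\in G_0'$ lies in $(\B)$.

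By Lemma \ref{lem:weyl}, both $V$ and its slice $V(v)$ at a generic $v$ have density $(1+\eps)p^{-d}$. Hence $\E_{V(v)}e_p(T(v))$ is large for many generic $v$. By induction $T(v)$ is small modulo $\B(v)$ for these $v$, and Lemma \ref{lem:slices} applies.
\end{proof}

\section{From partial additive quadruples to an affine map}\label{sec:linear}

Throughout this section $\B$ is a high-rank system as in Definition \ref{def:slices}, and $M$ is the space of multilinear forms on $G_1\times\dots\times G_m$. We consider a map $v\mapsto t_v$ from a set $S\subset G_0$ to $M$.

\begin{definition}[Respected cubes]
The map $t$ \emph{respects} the cube $(v;a_1,\dots,a_s)$ \emph{modulo $\B$} if the cube lies in $S$ and, for every $\omega\in\{0,1\}^s$, the form
\[
t_{v+\omega\cdot a}-t_v-\sum_i\omega_i(t_{v+a_i}-t_v)
\]
is small modulo $\B(v,a_1,\dots,a_s)$.
\end{definition}

When $m=1$ and $\B$ is one bilinear block, respected $2$-cubes are the partial additive quadruples of \cite{Pre}. These are upgraded to genuine quadruples in \cite[Lemma 5.1]{Pre}, a result credited there also to Gowers, Green and Tao. Our goal is the following substitute.

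\begin{proposition}[Many partial quadruples give an affine map]\label{prop:linear}
Let $\psi$ be $(m+1)$-admissible, and suppose that $t$ respects many $2$-cubes modulo $\B$. Replace $r$ by a suitable $\psi(O(r))$, and assume that the rank is still high. Then there is an affine map $\phi:G_0\to M$ such that $t_v-\phi(v)$ is small modulo $\B(v)$ for many $v\in G_0$, all lying in $S$.
\end{proposition}

We remove the moving blocks one at a time. Each removal introduces auxiliary fixed blocks, which are eliminated afterwards by gluing.

\begin{lemma}[Many respected cubes]\label{lem:cubes}
If $t$ respects many $2$-cubes modulo $\B$, then it respects many $s$-cubes modulo $\B$, for each fixed $s\geq2$.
\end{lemma}

\begin{proof}
Suppose that many $s$-cubes $(v;a)$ are respected. Forgetting sides, we may assume that their faces $(v;a_i,a_j)$ are respected. Discarding cubes with an unpopular edge, we may further assume that, for each $i$, the $2$-cube $(v;a_i,z_i-v)$ is respected for many $z_i$. So there are many tuples $(v,a,\bz)$ for which $(v;a)$ and all the $(v;a_i,z_i-v)$ are respected.

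By Cauchy--Schwarz there are many $(v,v',a,\bz)$ such that both $(v,a,\bz)$ and $(v',a,\bz)$ have this property. Both $t_{v+a_i}-t_v$ and $t_{v'+a_i}-t_{v'}$ then differ from $t_{z_i+a_i}-t_{z_i}$ by a form which is small modulo $\B(v,v',a,\bz)$. Forgetting $\bz$, we conclude that many cubes $(v;a,v'-v)$ are respected.
\end{proof}

The global inverse theorem enters in the next lemma. Using it to straighten a map which is additive up to low rank is an idea of Kazhdan and Ziegler \cite{KZ1}.

\begin{lemma}[The case of fixed blocks]\label{lem:fixed}
Proposition \ref{prop:linear} holds if $\B$ has no moving block.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:proj} and averaging, there is a choice of projections for which $t_v':=\pi_\B t_v$ respects many $2$-cubes modulo the empty system. By Lemma \ref{lem:cubes} it respects many $(m+2)$-cubes. Define $F(v,h):=1_S(v)e_p(t'_v(h))$ on $G:=G_0\times\dots\times G_m$. Then
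\[
\|F\|_{U^{m+2}(G)}^{2^{m+2}}=\E_{v,a}\Bigl(\prod_\omega1_S(v+\omega\cdot a)\Bigr)\bias(\tau_{v,a}),\qquad
\tau_{v,a}(h,b):=\sum_\omega(-1)^{|\omega|}t'_{v+\omega\cdot a}(h+\omega\cdot b).
\]
Here $\omega$ runs over $\{0,1\}^{m+2}$, and we view $\tau_{v,a}$ as an $m$-linear form on $\prod_{s=1}^mG_s^{m+3}$.

On a respected cube $t'_{v+\omega\cdot a}=A_\omega+E_\omega$, with $A_\omega$ affine in $\omega$ and $E_\omega$ small. The function $\omega\mapsto A_\omega(h+\omega\cdot b)$ has degree at most $m+1$, so its alternating sum vanishes. Thus $\tau_{v,a}$ is small by Lemma \ref{lem:ark}. Since biases are non-negative, $\|F\|_{U^{m+2}(G)}$ is large.

Replace $r$ by $\psi(O(r))$. Then $\E F\overline\chi$ is large for some phase $\chi$ of degree at most $m+1$. Let $T$ be the restriction of $\D^{m+1}\chi$ to the product of the subspaces $G_0,\dots,G_m$ of $G$. The box inequality shows that
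\[
\E_{v,w}1_S(v)1_S(w)\bias\bigl(t'_v-t'_w-T(v-w)\bigr)
\]
is large. Since $t_v-t'_v\in(\B)$, we may take $\phi(v):=t'_w+T(v-w)$ for a suitable $w$.
\end{proof}

\begin{lemma}[Removing a moving block]\label{lem:remove}
Suppose that $t$ respects many $2$-cubes modulo $\B$, and let $\beta$ be a moving block. For many generic pairs $(u,z)$ there is a map $t':S\to M$, with $t'_y-t_y\in(\beta(y))$ for all $y$, which respects many $2$-cubes modulo $\B[u,z]\setminus\{\beta\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cubes}, the cube $(v;a,a',u,z-v)$ is respected for many generic $(v,a,a',u,z)$. Write
\[
(v_1,v_2,v_3,v_4):=(v,\,v+a,\,v+a',\,v+a+a'),\qquad(\eta_1,\eta_2,\eta_3,\eta_4):=(1,-1,-1,1),
\]
and $c:=t_{z+u}-t_z$. Let $\theta$ run over $(0,0,0,0)$, $(1,1,0,0)$, $(1,0,1,0)$ and $(1,1,1,1)$, each of which satisfies $\sum_i\eta_i\theta_i=0$. Forgetting variables eight times, we may assume that for all $i$ and $\theta$
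\begin{align}
t_{v_i+u}-t_{v_i}-c\quad&\text{is small modulo }\B(v_i,v_i+u,z),\label{eq:edge}\\
\textstyle\sum_j\eta_jt_{v_j+\theta_ju}\quad&\text{is small modulo }\B(v_1+\theta_1u,\,v_2+\theta_2u,\,v_3+\theta_3u).\label{eq:diag}
\end{align}
Many pairs $(u,z)$ occur with many $(v,a,a')$. Fix such a pair.

For each $y$ which satisfies \eqref{eq:edge} in place of $v_i$, choose $t'_y\in t_y+(\beta(y))$ so that $t_{y+u}-c-t'_y$ is small modulo $\B(y,y+u,z)\setminus\{\beta(y)\}$. For other $y$ put $t'_y:=t_y$.

Take one of the many triples $(v,a,a')$. Let $\cS_0$ be $\B(v,a,a',u,z)$ with the blocks $\beta(v)$, $\beta(a)$, $\beta(a')$, $\beta(u)$ deleted. Whether $\theta_i$ is $0$ or $1$, the form $t'_{v_i}-t_{v_i+\theta_iu}+\theta_ic$ is small modulo $\cS_0\cup\{\beta(v_i+\theta_iu)\}$. By \eqref{eq:diag}, the sum $\sum_i\eta_it'_{v_i}$ is therefore small modulo $\cS_0$ together with the slices of $\beta$ at a basis of
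\[
W_\theta:=\langle v_1+\theta_1u,\ v_2+\theta_2u,\ v_3+\theta_3u\rangle .
\]
The four points $(\theta_1,\theta_2,\theta_3)$ are affinely independent over every field. So the $W_\theta$ are the coordinate hyperplanes of $\langle v_1,v_2,v_3,u\rangle$ in some basis $y_1,\dots,y_4$. Put $\cS_i:=\{\beta(y_j):j\neq i\}$. A family with disjoint supports contains at most one $\beta(y_j)$, and so misses some $\cS_i$. By Corollary \ref{cor:intersect}, $\sum_i\eta_it'_{v_i}$ is small modulo $\cS_0$, as required.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that for many $\bu\in G_0^l$ there is an affine map $\phi_\bu$ such that $t_v-\phi_\bu(v)$ is small modulo $\B(\bu,v)$ for many $v$. Then there is an affine map $\phi$ such that $t_v-\phi(v)$ is small modulo $\B(v)$ for many $v$.
\end{lemma}

\begin{proof}
By H\"older's inequality we can choose $\bu^1,\dots,\bu^{m+1}$, with generic concatenation, and a set $S'$ of many $v$ which serves for all of them. Let $T_i$ be the linear part of $\phi_{\bu^i}$, viewed as a form in $m+1$ variables.

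For $i\neq j$ and $v,w\in S'$, the form $(T_i-T_j)(v-w)$ is small modulo $\B(\bu^i,\bu^j,v-w,w)$. Forgetting $w$ and applying Lemma \ref{lem:slices}, we see that $T_i-T_j$ is small modulo $\B[\bu^i,\bu^j]$. Corollary \ref{cor:crt} gives a form $T$ and small forms $E_i$ with $T_i-T-E_i\in(\B[\bu^i])$.

The average $\E_a\prod_i\bias E_i(a)$ is the bias of $\sum_iE_i(a,h^{(i)})$, which is large by Lemma \ref{lem:ark}. So there are many $a$ for which every $E_i(a)$ is small. By averaging, there is $w\in G_0$ such that many $v$ both lie in $S'$ and have every $E_i(v-w)$ small. Put $c_i:=\phi_{\bu^i}(0)+E_i(w)$. For these $v$ and every $i$, the form $t_v-T(v)-c_i$ is small modulo $\B(\bu^i,v)$.

Subtracting and forgetting $v$ shows that $c_i-c_j$ is small modulo $\B(\bu^i,\bu^j)$. Corollary \ref{cor:crt} gives $c$ with $c-c_i$ small modulo $\B(\bu^i)$. Now for many $v$ the form $t_v-T(v)-c$ is small modulo every $\B(\bu^i,v)$. After discarding those $v$ which are not generic for $\B[\bu^1,\dots,\bu^{m+1}]$, it is small modulo $\B(v)$ by Corollary \ref{cor:intersect}.
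\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Induct on the number of moving blocks, starting from Lemma \ref{lem:fixed}. For each pair $(u,z)$ given by Lemma \ref{lem:remove}, apply the induction hypothesis to $t'$ and $\B[u,z]\setminus\{\beta\}$. With the new value of $r$, this gives an affine $\phi_{u,z}$ such that $t_v-\phi_{u,z}(v)$ is small modulo $\B(u,z,v)$ for many $v$. Now apply Lemma \ref{lem:glue}.
\end{proof}

\section{From a large relative norm to a multilinear form}\label{sec:form}

We now begin the proof of Theorem \ref{thm:transfer}, which is by induction on $k$. A bounded number of times we \emph{enlarge $r$}, meaning that we replace it by $\psi^{\circ O(1)}(r)$. Since $\psi(r)\geq2r$, this covers replacing $r$ by $\psi(O(r))$. Until the end of \S\ref{sec:sym} we assume that $P$ has high rank with respect to the final value of $r$.

We may also assume that every $P_i$ has degree at least two. Indeed, restricting to the affine subspace cut out by the linear equations lowers the rank of the others by $O(d)$, by Lemma \ref{lem:ark}(iii), and a phase on that subspace extends to $H$ through an affine projection. If the least degree of a $P_i$ is at least $j$, then expanding $1_X$ in characters and using the monotonicity of the Gowers norms shows that
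\begin{equation}\label{eq:uniform}
\nu:=\frac{|H|}{|X|}1_X\quad\text{satisfies}\quad\|\nu-1\|_{U^j(H)}\leq\eps.
\end{equation}

The base case is essentially the relative $U^2$-inverse theorem of \cite{Pre}. We include a short proof.

\begin{lemma}[The $U^2$-norm]\label{lem:u2}
If $f$ is $1$-bounded and $\|f\|_{U^2(X)}$ is large, then $\E_Xf\overline\chi$ is large for some character $\chi$.
\end{lemma}

\begin{proof}
Put $g:=\nu f$ and $\hat g(\chi):=\E_Hg\overline\chi=\E_Xf\overline\chi$. Then $A:=\sum|\hat g|^4$ is large. Define $F$ by $\hat F:=|\hat g|^2\hat g$, so that $\sum|\hat F|\leq\E|g|^2\leq2p^d$. By \eqref{eq:uniform} the non-trivial Fourier coefficients of $\nu$ are negligible. Hence
\[
A^2=|\E g\overline F|^2\leq\E\nu|F|^2\leq\sum|\hat g|^6+\eps\leq A\max|\hat g|^2+\eps.\qedhere
\]
\end{proof}

From now on $k\geq2$, Theorem \ref{thm:transfer} is known for $k-1$, and $f$ is $1$-bounded with $\|f\|_{U^{k+1}(X)}$ large. Put $m:=k-1$. In this section we index the variables of $\B_k$ by $0,\dots,m$, and write $X_\bv:=X\cap\bigcap_i(X-v_i)$. This is the zero set of $(P,\partial_{v_1}P,\partial_{v_2}P,\dots)$. For $\bv$ as in Lemma \ref{lem:generic}, the system on $H^m$ attached to this tuple consists of the forms of $\B_k(\bv)$. We discard the other $\bv$ without comment.

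\begin{lemma}[Many partial additive quadruples]\label{lem:quadruples}
After enlarging $r$, there is a set $S$ of many $v\in H$, and there are phases $\chi_v$ of degree at most $m$, such that $\E_{X_v}\Delta_vf\,\overline{\chi_v}$ is large for $v\in S$ and $t_v:=\D^m\chi_v$ respects many $2$-cubes modulo $\B_k$.
\end{lemma}

\begin{proof}
The $(k+1)$-cubes in $X$ with last side $v$ correspond to the $k$-cubes in $X_v$, and by Lemma \ref{lem:grids} this side is close to uniform on $V(1)=H$. So $\|\Delta_vf\|_{U^k(X_v)}$ is large for many $v$. The tuple $(P,\partial_vP)$ satisfies \eqref{eq:char} with $k-1$ in place of $k$. The induction hypothesis therefore supplies $S$ and the $\chi_v$. We rotate each $\chi_v$ to make its correlation positive. Then
\[
\E_{x,y\in X}f(y)\overline{f(x)}\,1_S(y-x)\overline{\chi_{y-x}(x)}
\]
is large.

Apply Cauchy--Schwarz twice to double $x$ and $y$, and write the four points as $x$, $x-a$, $x+v$ and $x+v+a'$. By Lemma \ref{lem:grids}, $(v,a,a')$ is close to uniform on $V(3)=H^3$. So for many $2$-cubes $(v;a,a')$, all lying in $S$, the phase
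\[
\rho(x):=\chi_v(x)\,\overline{\chi_{v+a}(x-a)\,\chi_{v+a'}(x)}\,\chi_{v+a+a'}(x-a)
\]
has large mean on $Y:=X_{(-a,\,v,\,v+a')}$. By Lemma \ref{lem:box}(i), $\|\rho\|_{U^m(Y)}$ is large. By Lemma \ref{lem:grids} applied to $Y$, the function $e_p(\D^m\rho)$ thus has large mean on the zero set of $\B_k(v,a,a')$. Since $\D^m\rho=t_v-t_{v+a}-t_{v+a'}+t_{v+a+a'}$, Theorem \ref{thm:null} finishes the proof.
\end{proof}

\begin{lemma}[Multilinear correlation in the derivative]\label{lem:form}
After enlarging $r$, there is a $k$-linear form $T$ on $H$ for which $\Lambda_X(f,T)$ is large.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quadruples} and Proposition \ref{prop:linear}, there are forms $T$ and $c$ such that, for many $v$, we have $v\in S$ and $t_v=T(v)+c+E_v$ on the sides of $m$-cubes in $X_v$, with $E_v$ small. For these $v$, Lemma \ref{lem:box}(i) shows that
\[
\Lambda_{X_v}(\Delta_vf,t_v)=\|\Delta_vf\,\overline{\chi_v}\|_{U^m(X_v)}^{2^m}
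\]
is large. Use \eqref{eq:BV} to replace $e_p(-E_v(h))$ by a product of $1$-bounded functions which each omit one of $h_1,\dots,h_m$, rotating one of them so that the average is large and positive. For other $v$ take these functions to be zero.

Now average over $v$, distributed as a side of a random $k$-cube in $X$. The factor $e_p(-c(h))$ omits $v$, and every vertex of the cube but one omits a side. So Lemma \ref{lem:box}(i) applies.
\end{proof}

\section{Symmetry, integration and proof of the transference theorem}\label{sec:sym}

It remains to replace $T$ by the top derivative of a phase. We reduce the required symmetry to the dense symmetry argument of Green and Tao \cite{GT}. From now on the variables are indexed by $1,\dots,k$, and $g$ stands for $(h_3,\dots,h_k)$. Let $V':=V(2,1,\dots,1)\subset H^k$. This is the zero set of those blocks of $\B_k$ whose support does not contain $\{1,2\}$.

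\begin{lemma}[Relative symmetry argument]\label{lem:sym}
For each $g\in H^{k-2}$ let $f_g$ be a $1$-bounded function and $\tau_g$ a bilinear form. If $\E_{\Gamma_k}\Delta_{h_1,h_2}f_g(x)\,e_p(-\tau_g(h_1,h_2))$ is large, then so is
\[
\E_{(a,a',g)\in V'}\,e_p\bigl(\tau_g(a,a')-\tau_g(a',a)\bigr).
\]
\end{lemma}

\begin{proof}
Let $A_g(h_1)$ be the mean of $\Delta_{h_1}f_g(x)e_p(-\tau_g(h_1,x))$ over those $x$ with $(x;h_1,g)\in\Gamma_{k-1}$, or zero if there are none. The hypothesis says that $\E_{\Gamma_k}|A_g(h_1)|^2$ is large. By Lemma \ref{lem:grids}, so is
\[
\E_{(x;h_1,g)\in\Gamma_{k-1}}f_g(x+h_1)\overline{f_g(x)}\,\overline{A_g(h_1)}\,e_p(-\tau_g(h_1,x)).
\]
Given $g$, the points $x$ and $x+h_1$ are independent. Double both by Cauchy--Schwarz, and write the four points as $x$, $x-a$, $x+v$ and $x+v+a'$. We find that
\[
\E\,\Delta_{a,a'}\overline{A_g}(v)\,e_p(\tau_g(a',a))
\]
is large, for a distribution close to uniform on $\Gamma(3,1,\dots,1)$. The integrand does not involve $x$, so we may average over $V(3,1,\dots,1)$ instead. Given $g$, the vectors $v,a,a'$ are then independent and uniform on a subspace $W_g$.

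For $1$-bounded functions $b_i$ and a bilinear form $\tau$ on a vector space, we have
\[
\bigl|\E_{a,a'}b_1(a)b_2(a')b_3(a+a')e_p(\tau(a,a'))\bigr|^8\leq\E_{y,y'}e_p\bigl(\tau(y,y')-\tau(y',y)\bigr).
\]
To see this, double $a'$ to $y,y'$ by Cauchy--Schwarz, substitute $a=z-y-y'$, and apply the box inequality in $y,y'$ for fixed $z$. We use this on $W_g$ for each $g$ and $v$. It shows that the bias of $\tau_g(a,a')-\tau_g(a',a)$ on $W_g\times W_g$ has large mean over $g$. Finally, by Lemma \ref{lem:grids}, the distributions of $g$ on $V(3,1,\dots,1)$ and on $V'$ are close.
\end{proof}

\begin{lemma}[Integration]\label{lem:integration}
Assume \eqref{eq:char}, and suppose that $\Lambda_X(f,T)$ is large. After enlarging $r$, there is a phase $\chi$ of degree at most $k$ such that $T-\D^k\chi$ is small modulo $\B_k$.
\end{lemma}

\begin{proof}
Write $T^\sigma$ for $T$ with its variables permuted by $\sigma$. Apply Lemma \ref{lem:sym} with $f_g=\Delta_gf$ and $\tau_g=T(\cdot,\cdot,g)$, and then Theorem \ref{thm:null}. Since we may relabel the variables, we find that for all $i\neq j$
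\begin{equation}\label{eq:transposition}
T-T^{(ij)}\text{ is small modulo the blocks of $\B_k$ whose support does not contain }\{i,j\}.
\end{equation}
The following three cases cover \eqref{eq:char}, the last of them including $k=2$.

\emph{Case 1: $p>k$.} The ideal $(\B_k)$ is invariant under permutations, so every $T-T^\sigma$ is small modulo $\B_k$. Hence so is $T-\frac1{k!}\sum_\sigma T^\sigma$. The symmetrised form is $\D^k\chi$ for $\chi(x):=e_p(T(x,\dots,x)/k!)$.

\emph{Case 2: $k=3$ and $p\leq3$.} We adapt the treatment of the global case by Tidor \cite{Tid}, and use two known facts. First, a trilinear form of analytic rank $O(r)$ has slice rank $O(r)$ \cite{AKZ,Lam}, so it vanishes on $W^3$ for some subspace $W$ of codimension $O(r)$. Second, a symmetric trilinear form $T$ equals $\D^3\chi$ for some cubic phase $\chi$ if $p=3$, or if $p=2$ and $T(a,a,a')=T(a,a',a')$ identically \cite{Tid}. By Lemma \ref{lem:box}(ii), we are free to change $T$ by a form which is small modulo $\B_3$.

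Let $B_{ij}$ be the block of $\B_3$ with support $\{i,j\}$, with $(B_{ij}):=0$ if there is none. By \eqref{eq:transposition} we have $T-T^{(12)}=E+\kappa+\kappa'$, with $E$ small, $\kappa\in(B_{13})$ and $\kappa'\in(B_{23})$. Adding this identity to its image under $(12)$ shows that $\kappa'+\kappa^{(12)}\in(B_{23})$ is small modulo $B_{13}$. By Corollary \ref{cor:intersect} it is small. So after replacing $T$ by $T-\kappa$, the form $T-T^{(12)}$ is small. In the same way we make $T-T^{(23)}$ small by subtracting an element of $(B_{12})$, which does not alter $T-T^{(12)}$.

Now $T$ is symmetric on a subspace of codimension $O(r)$. Compose each variable with a projection onto this subspace. By Lemma \ref{lem:ark}(iii) this changes $T$ by a small form, so we may assume that $T$ is symmetric. This settles $p=3$.

If $p=2$, put $g:=h_1+h_3$. The cubes $(x;h_1,h_2,h_3)$ and $(x;h_1,h_2,g)$ have the same vertices, and
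\[
\Delta_{h_1,h_2,h_3}f=\Delta_{h_1,h_2}f_g,\qquad\text{where }f_g(x):=\overline{f(x)f(x+g)}.
\]
The form $\tau_g(h_1,h_2):=T(h_1,h_2,h_1+g)$ is bilinear, as $T$ is symmetric and $p=2$. By Lemma \ref{lem:sym}, the bilinear form $T(a,a,a')-T(a,a',a')$ has large bias on $V'$. By Lemma \ref{lem:grids}, $(a,a')$ is close to uniform on $V(2)=H^2$, so this form has rank $O(r)$. We compose $T$ with a projection onto its radical and apply the second fact.

\emph{Case 3: every $P_i$ has degree at least $k$.} We use densification, as introduced by Conlon, Fox and Zhao \cite{CFZ}. By hypothesis the average
\begin{equation}\label{eq:inner}
\E_{x\in H,\,h\in H^k}\,e_p(-T(h))\prod_{\omega\in\{0,1\}^k}f_\omega(x+\omega\cdot h)
\end{equation}
is large, where each $f_\omega$ is $\nu f$ or its conjugate. We replace the $f_\omega$ one at a time by $1$-bounded functions, keeping \eqref{eq:inner} large.

Suppose that $|f_\omega|\leq\nu_\omega\in\{1,\nu\}$ for every $\omega$. Reflecting the cube changes at most the sign of $T$, so we may assume that $f_0$ is the next function to be replaced. Write \eqref{eq:inner} as $\E f_0F$. The substitution $h\mapsto h-y$ gives
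\begin{equation}\label{eq:dual}
F(y_1+\dots+y_k)=\E_h\,e_p(-T(h-y))\prod_{\omega\neq0}f_\omega\Bigl(\omega\cdot h+\sum_s(1-\omega_s)y_s\Bigr).
\end{equation}
This is $e_p(\pm T(y))$ times an average of products of functions which each omit some $y_s$ and are bounded by $p^{O(d)}$. The factor $e_p(\pm T(y))$ cancels in $|F|^2$. So $\E(\nu-1)|F|^2$ is negligible, by the box inequality and \eqref{eq:uniform} with $j=k$.

Moreover $|F|\leq\tilde\nu$, where $\tilde\nu(x):=\E_h\prod_{\omega\neq0}\nu_\omega(x+\omega\cdot h)$. By \eqref{eq:uniform} and the Gowers--Cauchy--Schwarz inequality, $\E|\tilde\nu-1|$ is negligible. Hence
\[
|\E f_0F|^2\leq\E\nu|F|^2\leq\E|F|^2+\eps\leq\E|F|+\eps,
\]
and we may replace $f_0$ by a $1$-bounded function whose product with $F$ is $|F|$.

Once every $f_\omega$ is $1$-bounded, so is $F$, and $\E|F|^2$ is large. By \eqref{eq:dual} and the box inequality, $|\E F'F|^{2^k}\leq\Lambda_H(F',\pm T)$ for every function $F'$, with a fixed choice of sign. Take $F'=\overline F$. Cauchy--Schwarz gives $\Lambda_H(\overline F,\pm T)^2\leq\|F\|_{U^{k+1}(H)}^{2^{k+1}}$, so this norm is large. After enlarging $r$, some phase $\chi$ of degree at most $k$ has $\E\chi F$ large. Taking $F'=\chi$ shows that $\D^k\chi\mp T$ is small, so $\chi$ or $\overline\chi$ is as required.
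\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
We may assume that $d\geq1$. Let $r^*=\psi^{\circ O(1)}(r)$ be the final value of the parameter in the argument above, and suppose first that $d\geq r^*$. If $C$ is big enough, then rank at least $Cd$ is high with respect to $r^*$, as we have been assuming. The case $k=1$ is Lemma \ref{lem:u2}. For $k\geq2$, Lemmas \ref{lem:form}, \ref{lem:integration} and \ref{lem:box}(ii) give a phase $\chi$ of degree at most $k$ for which
\[
\|f\overline\chi\|_{U^k(X)}^{2^k}=\Lambda_X(f,\D^k\chi)\geq p^{-O(r^*)}.
\]
By the induction hypothesis there is a phase $\chi'$ of degree at most $k-1$ with $|\E_Xf\overline{\chi\chi'}|\geq p^{-\psi^{\circ O(1)}(r)}$.

Suppose instead that $d<r^*$. Rank at least $Cd$ still gives $|X|\geq p^{-d-1}|H|$, by the count in Lemma \ref{lem:grids}. Therefore
\[
\|f1_X\|_{U^{k+1}(H)}\geq p^{-r}|X|/|H|\geq p^{-3r^*}.
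\]
Admissibility gives a phase $\chi$ of degree at most $k$ with $|\E_Xf\overline\chi|\geq|\E_Hf1_X\overline\chi|\geq p^{-\psi(3r^*)}$. This is again of the required form.
\end{proof}

\end{document}
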